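\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nlc}{nlc}
\DeclareMathOperator{\Pk}{Pk}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\res{{\upharpoonright}}

\title{Isomorphism of Polish metric structures of small width}
\author{Claude}
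\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that isomorphism on a Borel class of Polish metric structures is classifiable by countable structures whenever the nowhere locally compact part of each structure has dimension $o(1/\epsilon)$ at scale $\epsilon$. This extends Malicki's theorems on locally compact and almost locally compact structures, and it applies to all structures of finite Nagata dimension. If the dimension is only assumed to be finite at every scale, we show that turbulence cannot occur, and that isomorphism is classifiable provided that it is Borel. As a consequence, the homeomorphism group of the interval has no turbulent actions, and Hjorth's conjecture on this group holds for Borel orbit equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be equivalence relations on standard Borel spaces $X$ and $Y$. A Borel reduction of $E$ to $F$ is a Borel map $f\colon X\to Y$ satisfying
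\[ x\,E\,x' \iff f(x)\,F\,f(x'). \]
When $F$ can be taken to be isomorphism of countable structures, or equivalently of countable graphs, $E$ is called \emph{classifiable by countable structures}. The main known obstruction to such a classification is Hjorth's turbulence \cite{Hj}, whose standard examples come from infinite-dimensional spaces. It is natural to ask how small a separable metric structure has to be for countable invariants to exist.

Some restriction is needed: by results of Gao and Kechris \cite{GaKe} and of Clemens \cite{Cl}, every orbit equivalence relation of a Polish group action reduces to isometry of Polish metric spaces. Bounding the topological dimension does not help, since Clemens also showed that isometry of zero-dimensional spaces is not classifiable. On the positive side, Gao and Kechris classified ultrametric spaces, and asked about locally compact ones. Following the work of Hallb\"ack, Malicki and Tsankov \cite{HaMaTs}, Malicki \cite{Ma1} proved that isomorphism on every Borel class of locally compact Polish metric structures is classifiable by countable structures. In \cite{Ma2} he extended this to \emph{almost locally compact} structures, i.e., those with a dense locally compact subspace, which completed the answer to the question of Gao and Kechris. To our knowledge, this is the most general result of its kind. Both proofs rely on compact balls in type spaces, and they give no information on structures in which no ball is compact.

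In this paper, we show that compactness can be replaced by a bound on dimension. We use a variant $\dim_\epsilon X$ of the Urysohn width dimension of a metric space $X$ at scale $\epsilon$ (see \cite{Gr}), and we call $X$ \emph{thin} if $\epsilon\dim_\epsilon X\to 0$ as $\epsilon\to0$. A space is \emph{almost thin} if its largest open, nowhere locally compact subset is thin. Almost locally compact spaces are exactly those for which this subset is empty. Theorem \ref{th:main} says that isomorphism of almost thin Polish metric structures is classifiable by countable structures. Besides the structures treated in \cite{Ma1,Ma2}, it covers arbitrary structures on spaces of finite Nagata dimension, such as $\RR$-trees and Euclidean buildings, on finite-dimensional CAT(0) spaces, and on closed subspaces of suitably metrized countable products of such spaces. In particular, isometry of all these spaces is Borel reducible to graph isomorphism (Theorem \ref{th:isometry}). Next, we drop the growth condition, and assume only that $\dim_\epsilon$ is finite for each $\epsilon$. We prove in Theorem \ref{th:Borel} that this excludes turbulence, and that it gives classifiability whenever isomorphism is Borel.

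The proofs do not use the results of \cite{Ma1,Ma2}. The invariant is a countable structure made of metric analogs of Hjorth's local orbits. It is modeled on \cite[Lemma 6.30]{Hj}, as is the invariant in \cite{Ma1}. The new ingredient is Proposition \ref{pr:key}: if the local orbits cannot be made small, then composing motions along them produces a cube of large dimension. The dimension is detected with Brouwer's theorem, in the spirit of Lebesgue's covering theorem and the Hex theorem \cite{Gale}.

In the last section, we turn to group actions. Hjorth conjectured \cite[Conjecture 10.6]{Hj} that all orbit equivalence relations induced by the group $\Homeo([0,1])$ are classifiable by countable structures. Hjorth, and later Bruin and Vejnar \cite{BrVe}, confirmed this for particular actions. In Theorem \ref{th:Homeo}, we prove the conjecture for all Borel orbit equivalence relations, and we show that this group has no turbulent actions. We do not settle the non-Borel case. It would follow if the growth condition could be removed from Theorem \ref{th:main} altogether, and we do not know whether this is possible.

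\section{Notation and basic facts}

We work in the setting of \cite{BeDoNiTs} and \cite{Ma1}. Fix a countable relational signature $L$ whose first symbol is the metric $d$. A \emph{Polish metric structure} is a complete separable metric space in which each symbol is interpreted as a real function with a prescribed bound and modulus of uniform continuity. An element $M$ of the Polish space $\Mod(L)$ codes such a structure by listing the values of the predicates on a tail-dense sequence. We identify the terms of this sequence with natural numbers, so that $\NN^n$ is dense in $M^n$. Finite products carry the maximum metric, and $B_r(a)$ denotes an open ball. A \emph{Borel class} is an isomorphism-invariant Borel subset of $\Mod(L)$. These are the sets $\Mod(T)$ for countable theories $T$ in infinitary continuous logic, and we write $\cong_T$ for isomorphism on $\Mod(T)$. Only atomic formulas will appear below.

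A \emph{$\delta$-chain} is a finite sequence whose consecutive terms are at distance less than $\delta$. Two points of an open set $U\subseteq M^m$ are in the same \emph{$\delta$-component} of $U$ if a $\delta$-chain in $U$ joins them. The $\delta$-components are open, so each of them meets $\NN^m$. If two elements of $\NN^m$ are joined by a $\delta$-chain in $U$, they are joined by one in $U\cap\NN^m$. Thus all the statements about components made below can be expressed with quantifiers over countable sets, which is how we verify that they are Borel.

Apart from Brouwer's fixed point theorem and Tietze's theorem, we use the following results.
\begin{itemize}
\item \emph{Boundedness} \cite[Section 31.A]{Ke}. The ranks of the members of an analytic set of well-founded relations (or trees) on a countable set are bounded below $\omega_1$.
\item \emph{Ostrand's theorem} \cite{Os}. Every open cover of a compact metrizable space of covering dimension at most $k$ is refined by a finite closed cover which is a union of $k+1$ families of pairwise disjoint sets. We also use that covering dimension is subadditive on products of compact metrizable spaces.
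\item \emph{Hjorth's theorem} \cite[Theorem 3.18]{Hj}. Let $Z$ be a turbulent Polish $G$-space, and let $f$ be a Borel map from $Z$ to countable structures that sends each orbit into one isomorphism class. Then $f$ sends a comeager set into one isomorphism class. Recall also that all orbits in $Z$ are meager.
\end{itemize}

We will need a variant of the boundedness theorem for Borel derivatives that does not assume monotonicity. For a map $\Delta\colon\cP(I)\to\cP(I)$ with $\Delta(S)\subseteq S$, the iterates $\Delta^\xi(I)$ are defined by taking intersections at limit stages.

\begin{lemma}\label{le:bounded}
Let $X$ be a standard Borel space, let $I$ be countable, and let $(x,S)\mapsto\Delta_x(S)\subseteq S$ be a Borel map $X\times\cP(I)\to\cP(I)$. Suppose that for no $x$ are there nonempty sets $S_m$, $m\in\NN$, with $S_m\subseteq\Delta_x(S_{m+1})$ for all $m$. Then there is $\alpha<\omega_1$ such that $\Delta_x^\alpha(I)=\emptyset$ for all $x$.
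\end{lemma}

\begin{proof}
Consider the Borel set of pairs $(x,\preceq)$, where $\preceq$ is a total preorder on $I$ such that
\[ \{i: i\succ j\}=\Delta_x(\{i:i\succeq j\})\quad\text{for all } j\in I. \]
Each such preorder is well-founded, because a sequence $j_0\succ j_1\succ\cdots$ would give the forbidden sets $S_m=\{i:i\succeq j_m\}$. So their lengths are bounded by some $\alpha<\omega_1$. Applying the hypothesis to constant sequences, we see that $\Delta_x(S)\neq S$ for $S\ne\emptyset$. Hence the iterates $\Delta_x^\xi(I)$ strictly decrease until they are empty. Ordering the elements of $I$ by the stage at which they are removed gives a preorder as above, whose length is the number of stages.
\end{proof}

\section{Cells}

In this section, we define the invariants, and we give a condition under which they are complete.

A \emph{system in $M$} is a countable family $\cS$ of open subsets of the powers $M^m$, $m\geq1$, such that
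\begin{itemize}
\item $\cS$ contains the sets $\{\bar x\in M^m: r<\phi(\bar x)<r'\}$, for atomic $\phi$ and $r,r'\in\QQ$ (in particular, it contains $M^m$),
\item $\cS$ is closed under finite intersections of sets of the same arity,
\item if $U\in\cS$ has arity $m$, and $j\colon m\to m'$, then $\{\bar x\in M^{m'}:\bar x\circ j\in U\}\in\cS$.
\end{itemize}
An \emph{$n$-cell} of $\cS$ is the projection to the first $n$ coordinates of a $\delta$-component of some $U\in\cS$ of arity at least $n$, where $\delta\in\QQ^+$. Cells are nonempty and open.

\begin{lemma}\label{le:topology}
The $n$-cells of $\cS$ form a basis of a topology $\tau_\cS$ on $M^n$, in which the members of $\cS$ of arity $n$ are open. For injective $j\colon n'\to n$, the projection $\bar x\mapsto\bar x\circ j$ is $\tau_\cS$-continuous and $\tau_\cS$-open. Moreover, for every $\eta>0$, the cells $O$ in which any two points are joined by an $\eta$-chain in $O$ also form a basis.
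\end{lemma}

\begin{proof}
Let $\bar a\in M^n$. For $l=1,2$, let $j_l\colon n_l\to n$, and let $O_l$ be an $n_l$-cell containing $\bar a\circ j_l$. So $O_l$ is the projection of the $\delta_l$-component of some tuple $(\bar a\circ j_l,\bar c_l)$ in some $U_l\in\cS$. The set
\[ U=\{(\bar x,\bar z_1,\bar z_2):(\bar x\circ j_l,\bar z_l)\in U_l\text{ for } l=1,2\} \]
is in $\cS$. For a positive rational $\delta\leq\min(\delta_1,\delta_2,\eta)$, let $O$ be the $n$-cell given by the $\delta$-component of $(\bar a,\bar c_1,\bar c_2)$ in $U$. Then $\bar a\in O$, we have $\bar x\circ j_l\in O_l$ for $\bar x\in O$, and any two points of $O$ are joined by an $\eta$-chain in $O$. This proves everything except that the projections are open. For that, note that a projection of a cell is a cell, because $\cS$ is closed under permutations of coordinates.
\end{proof}

An \emph{invariant open set} of arity $m$ is an assignment $U$ of an open set $U^M\subseteq M^m$ to every $M\in\Mod(L)$, such that isomorphisms $M\to N$ map $U^M$ onto $U^N$, and $\{M:\bar a\in U^M\}$ is Borel for every $\bar a\in\NN^m$. A \emph{Borel system} is a countable family $\cU$ of invariant open sets with the three closure properties above, the operations being performed in all $M$ at once. It induces a system $\cU^M$ in every $M$. We speak of cells of $\cU$, and of the topology $\tau_\cU$, when $M$ is understood. Define a pseudometric on $M^n$ by
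\[ \partial_\cU(\bar a,\bar b)=\sup\{|d(\bar a,O)-d(\bar b,O)| : O\text{ is an $n$-cell of }\cU\}. \]
Clearly, $\partial_\cU\leq d$, and for every $n$-cell $O$ of $\cU$,
\begin{equation}\label{eq:pull}
d(\bar a,O)\leq\partial_\cU(\bar a,\bar b)\quad\text{whenever }\bar b\in O.
\end{equation}

We say that $\cU$ is \emph{closed} if, for all $U\in\cU$ of arity at least $n$, $\delta\in\QQ^+$ and $r,r'\in\QQ$, it contains
\begin{equation}\label{eq:closed}
M\mapsto\{(\bar x,\bar y)\in M^n\times U^M: r<d(\bar x,O(\bar y))<r'\},
\end{equation}
where $O(\bar y)$ is the $n$-cell given by the $\delta$-component of $\bar y$ in $U^M$. Since $O(\bar y)$ is locally constant in $\bar y$, \eqref{eq:closed} is an invariant open set. Closing off in $\omega$ steps, we see that every countable family of invariant open sets is contained in a closed Borel system.

\begin{lemma}\label{le:lsc}
If $\cU$ is closed, then $\partial_\cU$ is lower semicontinuous with respect to $\tau_\cU\times\tau_\cU$.
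\end{lemma}

\begin{proof}
It suffices to show that $d(\cdot,O)$ is $\tau_\cU$-continuous for each $n$-cell $O=O(\bar y)$. Suppose that $r<d(\bar a,O)<r'$, and consider the $\delta$-component of $(\bar a,\bar y)$ in the set \eqref{eq:closed}. Each of its elements $(\bar x,\bar y')$ satisfies $O(\bar y')=O$. So it gives an $n$-cell containing $\bar a$ on which $r<d(\cdot,O)<r'$.
\end{proof}

Now we define the countable structure $C_\cU(M)$. Its elements are the quadruples $(n,U,\delta,Z)$, where $U\in\cU$ has arity at least $n\geq 1$, $\delta\in\QQ^+$, and $Z$ is a $\delta$-component of $U^M$. We denote such an element and the $n$-cell it gives by the same letter. The relations are
\begin{itemize}
\item a unary predicate for each possible label $(n,U,\delta)$,
\item a binary relation, which holds between an $n$-cell $O$ and an $(n+1)$-cell $O'$ iff $\bar a\res n\in O$ for some $\bar a\in O'$.
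\end{itemize}
Obviously, $M\cong N$ implies $C_\cU(M)\cong C_\cU(N)$. Every element has a name $(n,U,\delta,\bar a)$ with $\bar a\in Z\cap\NN^{<\NN}$. Being a name, naming the same element, and the relations are Borel conditions on $M$. By enumerating the least names, we can therefore regard $C_\cU$ as a Borel map into a space of structures with universe $\NN$.

To compare $M$ and $N$, we use an approximate back-and-forth argument (see \cite{BeDoNiTs} for the general theory). Fix $e\colon\NN\to\NN$ that takes each value at infinitely many even and infinitely many odd arguments. Let $\Phi_k$ be the finite set of atomic formulas in $x_1,\dots,x_k$ that use the first $k$ symbols of $L$. Let $\cT(M,N)$ be the tree of finite sequences $(\bar a^k,\bar b^k)_{1\leq k\leq l}$, with $\bar a^k,\bar b^k\in\NN^k$, such that
\begin{enumerate}
\item[(T1)] $|\phi^M(\bar a^k)-\phi^N(\bar b^k)|<2^{-k}$ for $\phi\in\Phi_k$,
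\item[(T2)] $d^M(\bar a^{k+1}\res k,\bar a^k)<2^{-k-1}$ and $d^N(\bar b^{k+1}\res k,\bar b^k)<2^{-k-1}$ for $k<l$,
\item[(T3)] the last entry of $\bar a^k$ (for even $k$), or of $\bar b^k$ (for odd $k$), is at distance less than $2^{-k}$ from the point $e(k)$.
\end{enumerate}
This tree is a Borel function of $(M,N)$. Along an infinite branch, the tuples converge coordinatewise to dense sequences in $M$ and $N$ on which all atomic formulas agree. So $\cT(M,N)$ is well-founded unless $M\cong N$.

For Borel systems $\cU\subseteq\cV$, we say that \emph{$\cV$ resolves $\cU$ in $M$} if, for all $n$ and $\epsilon>0$, the union of the $n$-cells of $\cV$ of $\partial_\cU$-diameter at most $\epsilon$ is dense in $(M^n,d)$.

\begin{proposition}\label{pr:baf}
Let $\cW$ be a Borel system with $C_\cW(M)\cong C_\cW(N)$.
\begin{enumerate}
\item If $\cW$ resolves itself in $M$ and in $N$, then $M\cong N$.
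\item Let $\cU_\beta\subseteq\cW$, $\beta\leq\alpha$, be Borel systems such that $\cU_\beta$ resolves $\cU_\gamma$ in $M$ and in $N$ whenever $\gamma<\beta\leq\alpha$. Then $\cT(M,N)$ is ill-founded or has rank at least $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta\colon C_\cW(M)\to C_\cW(N)$ be an isomorphism. For a Borel system $\cV\subseteq\cW$, call a node of $\cT(M,N)$ of length $k$ \emph{$\cV$-good} if $k=0$, or if there is a $k$-cell $O\in C_\cW(M)$ such that $\bar a^k\in O$, $\bar b^k\in\theta O$, and the $\partial_\cV$-diameter of $O$ (for even $k$), or of $\theta O$ (for odd $k$), is less than $2^{-k-1}$. We claim that if $\cV$ resolves $\cU$ in $M$ and in $N$, then every $\cV$-good node has a $\cU$-good immediate successor.

Suppose that $k$ is odd. Since $O$ is open and $\cV$ resolves $\cU$ in $M$, there are a $(k+1)$-cell $O'$ of $\cV$ of $\partial_\cU$-diameter less than $2^{-k-2}$, and $\bar a^{k+1}\in O'\cap\NN^{k+1}$, such that
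\[ d(\bar a^{k+1},(\bar a^k,e(k+1)))<2^{-k-1},\qquad \bar a^{k+1}\res k\in O. \]
Intersect the member of $\cV$ defining $O'$ with conditions that confine each $\phi\in\Phi_{k+1}$ to a rational interval of length less than $2^{-k-1}$ around $\phi^M(\bar a^{k+1})$. Shrinking $O'$ around $\bar a^{k+1}$ accordingly, we can assume that these conditions are part of its label. Then they also hold on $\theta O'$.

As $\theta$ preserves the binary relation, there is $\bar b\in\theta O'$ with $\bar b\res k\in\theta O$. The projection $P$ of $\theta O'$ to $N^k$ is a $k$-cell of $\cV$, so by \eqref{eq:pull},
\[ d(\bar b^k,P)\leq\partial_\cV(\bar b^k,\bar b\res k)<2^{-k-1}. \]
Hence some $\bar b^{k+1}\in\theta O'\cap\NN^{k+1}$ satisfies (T2), and $(\bar a^{k+1},\bar b^{k+1})$ gives the required successor. For even $k$, exchange the roles of $M$ and $N$. For $k=0$, the conditions involving $O$ and (T2) are void.

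In case (1), the claim gives an infinite branch. In case (2), if the tree is well-founded, it gives by induction on $\beta$ that $\cU_\beta$-good nodes have rank at least $\beta$.
\end{proof}

\section{Almost thin structures}

Let $X$ be a metric space. For finite $A\subseteq X$ and $\delta>0$, the \emph{Rips complex} $P_\delta(A)$ is the compact polyhedron of all probability vectors on $A$ whose support has diameter at most $\delta$. The \emph{support} of a subset of $P_\delta(A)$ is the union of the supports of its elements. For $\epsilon>0$, let $\dim_\epsilon X$ be the least $k\in\NN$ for which there are $\delta>0$ and an integer $\nu\geq1$ with the following property:
\begin{quote}
for every finite $A\subseteq X$, there is a continuous map from $P_\delta(A)$ to a compact metrizable space of covering dimension at most $k$, such that the support of each fiber is covered by $\nu$ sets of diameter at most $\epsilon$.
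\end{quote}
If there is no such $k$, put $\dim_\epsilon X=\infty$. This differs from the usual width dimension in two ways. Rips complexes make it sensitive to fine chains, even in a totally disconnected space. And the parameter $\nu$ makes it vanish on totally bounded spaces.

We say that $X$ has \emph{finite width} if $\dim_\epsilon X<\infty$ for all $\epsilon>0$, and that $X$ is \emph{thin} if $\lim_{\epsilon\to0}\epsilon\dim_\epsilon X=0$. Note that $\dim_\epsilon X$ does not increase when $\epsilon$ grows or when $X$ is replaced by a subspace. In particular, thin spaces have finite width.

\begin{lemma}\label{le:dim}
Let $X$, $X'$, $X_i$ be metric spaces.
\begin{enumerate}
\item $\dim_\epsilon(X\times X')\leq\dim_\epsilon X+\dim_\epsilon X'$.
\item If $X$ is dense in $X'$, and $\epsilon'>\epsilon$, then $\dim_{\epsilon'}X'\leq\dim_\epsilon X$.
\item Suppose that $X$ has a cover by sets of diameter at most $r<\epsilon$ such that, for some $\delta>0$, every set of diameter at most $\delta$ meets at most $k+1$ of its members. Then $\dim_\epsilon X\leq k$.
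\item Suppose that $r>0$, and every closed ball of radius $2r$ in $X$ contains at most $m$ points pairwise more than $r$ apart, and at most $\nu$ points pairwise more than $\epsilon/2$ apart. Then $\dim_\epsilon X\leq m$.
\item If $X$ is a Polish CAT(0) space of covering dimension at most $k$, then $\dim_\epsilon X\leq k$ for all $\epsilon$.
\item If $X_i$, $i\in\NN$, are thin and of diameter at most $1$, there are positive $w_i\to0$ such that $\prod_iX_i$ is thin in the metric $\sup_iw_id(x_i,y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Send a probability vector to its two marginals, and apply the given maps to them. The constants $\nu$ multiply.

(2) Let $\delta$ be as in the definition for $X$, and let $0<2\eta<\min(\delta/2,\epsilon'-\epsilon)$. Moving each point of a finite set $A'\subseteq X'$ into $X$ by less than $\eta$ gives a finite set $A\subseteq X$ and a push-forward map $P_{\delta/2}(A')\to P_\delta(A)$. Compose it with the given map on $P_\delta(A)$.

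(3) We can assume that $r+2\delta\leq\epsilon$. For $x\in A$, choose a member $z(x)$ of the cover containing $x$. The push-forward $z_*$ maps $P_\delta(A)$ to the $k$-skeleton of a finite simplex. If $z\in\supp y$, then the support of the fiber over $y$ lies within $\delta$ of the set $z$.

(4) Let $S\subseteq A$ be a maximal set of points pairwise more than $r$ apart. For $x\in A$, choose $z(x)\in S$ with $d(x,z(x))\leq r$. If $p\in P_r(A)$ and $x\in\supp p$, then $\supp z_*p$ lies within $2r$ of $x$, so it has at most $m$ points. If $z\in\supp y$, then the support of the fiber of $z_*$ over $y$ lies within $2r$ of $z$, so it is covered by $\nu$ closed balls of radius $\epsilon/2$.

(5) The barycenter map $P_{\epsilon/2}(A)\to X$ is continuous, and it sends $p$ into the closed convex hull of $\supp p$ (see \cite[Section 6]{St}). Closed balls are convex, so the barycenter is within $\epsilon/2$ of each point of $\supp p$. The image is compact and has dimension at most $k$.

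(6) The numbers $c_i=\sup_\epsilon\epsilon\dim_\epsilon X_i$ are finite. Choose positive $w_i\to0$ with $\sum_iw_ic_i<\infty$. The coordinates with $w_i\leq\epsilon$ form one factor of diameter at most $\epsilon$. So by (1),
\[ \epsilon\dim_\epsilon\prod_iX_i\leq\sum_iw_i\cdot(\epsilon/w_i)\dim_{\epsilon/w_i}X_i, \]
and the right side tends to $0$ by dominated convergence.
\end{proof}

By (3), spaces of finite Nagata dimension are thin. They include ultrametric spaces, $\RR$-trees and Euclidean buildings \cite{LaSc}.

Let $\nlc(X)$ be the interior of the set of points of $X$ that have no compact neighborhood. We say that a Polish metric space or structure $X$ is \emph{almost thin}, or \emph{almost of finite width}, if $\nlc(X)$ is thin, or has finite width, respectively. A dense locally compact subspace is open, so almost locally compact spaces satisfy $\nlc(X)=\emptyset$, and are almost thin. At the other extreme, $X=\RR\times\NN^\NN$ is thin and satisfies $\nlc(X)=X$. By (6), the same is true of $\RR^\NN$ with a suitable product metric.

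In a complete space, a point has a compact neighborhood iff some ball around it is totally bounded. It follows that $M\mapsto\nlc(M)$ is an invariant open set.

\begin{remark}\label{re:Borel}
Almost thin structures form a Borel class, and so do structures that are almost of finite width. Indeed, by Lemma \ref{le:dim}(2), it suffices to consider $\dim_\epsilon(\nlc(M)\cap\NN)$, with rational $\epsilon$ and $\delta$. Whether a finite set $A$ admits the required map depends only on which distances in $A$ are zero, at most $\delta$, and at most $\epsilon$.
\end{remark}

For $r,s\in\QQ^+$ and $m\in\NN$, let $\Pk^M_{r,s,m}$ be the set of $x\in M$ such that, for some rational $r'>r$, the ball $B_{r'}(x)$ contains at most $m$ points pairwise more than $s$ apart. These are also invariant open sets. Fix a closed Borel system $\cU_0$ containing $\nlc$ and all $\Pk_{r,s,m}$.

\begin{lemma}\label{le:nbhd}
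Let $M$ be almost of finite width. For a dense set of $\bar a\in M^n$, there are $U_\epsilon\in\cU_0^M$, $\epsilon>0$, such that $\bar a\in U_\epsilon$ and $\dim_\epsilon U_\epsilon<\infty$. If $M$ is almost thin, they can be chosen so that $\epsilon\dim_\epsilon U_\epsilon\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:dim}(1), we can assume that $n=1$. If $a\in\nlc(M)$, put $U_\epsilon=\nlc(M)$. If $a$ has a compact neighborhood, fix $r\in\QQ^+$ such that $B_{3r}(a)$ is totally bounded, and $m$ such that $a\in\Pk^M_{2r,r,m}$. Given $\epsilon$, choose a positive rational $s\leq\epsilon/2$, and $\nu$ such that $a$ belongs to
\[ U_\epsilon=\Pk^M_{2r,r,m}\cap\Pk^M_{2r,s,\nu}. \]
By Lemma \ref{le:dim}(4), $\dim_\epsilon U_\epsilon\leq m$ for all $\epsilon$. The points of these two kinds are dense in $M$.
\end{proof}

In the next two statements, we fix a structure $M$, a system $\cS$ in $M$, a nonempty $U\in\cS$ of arity $n$, and a pseudometric $\partial\leq d$ on $M^n$ that is lower semicontinuous with respect to $\tau_\cS\times\tau_\cS$. We omit the bars over elements of $M^n$. For $a\in U$, put
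\[ \sigma(a)=\inf\Big\{\sup_{b\in O}\partial(a,b): O\subseteq U\text{ is an $n$-cell of }\cS\Big\}. \]
This function is $1$-Lipschitz with respect to $\partial$. We first show that a finite subset of $U$ can be moved almost rigidly, and in small steps, as far from itself as $\sigma$ allows.

\begin{lemma}\label{le:motion}
Let $Q\subseteq U$ be finite and nonempty, and let $\eta>0$. There are $l\geq1$ and maps $g_0,\dots,g_l\colon Q\to U$, where $g_0$ is the inclusion, such that for all $q,q'\in Q$ and $t,t'\leq l$,
\begin{enumerate}
\item[(a)] $d(g_tq,g_{t+1}q)<\eta$ if $t<l$,
\item[(b)] $d(g_tq,g_tq')<d(q,q')+\eta$,
\item[(c)] $\partial(g_tq,g_{t'}q')>\partial(q,q')-\eta$,
\item[(d)] $\partial(q,g_lq')>\sigma(q)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All topological notions in this proof refer to $\tau_\cS$. Enumerate $Q$ as a tuple $\bar q=(q_1,\dots,q_p)\in M^{np}$. By lower semicontinuity, there are open sets $W_i$ with $q_i\in W_i\subseteq U$ such that $\partial>\partial(q_i,q_j)-\eta$ on $W_i\times W_j$ for all $i,j$. By Lemma \ref{le:topology}, the set
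\[ W=\{(x_1,\dots,x_p): x_i\in W_i\text{ and } d(x_i,x_j)<d(q_i,q_j)+\eta\text{ for all } i,j\} \]
is open, and it contains a cell $O\ni\bar q$ in which any two points are joined by an $\eta$-chain.

Each set $G_i=\{x\in U:\partial(q_i,x)>\sigma(q_i)-\eta\}$ is open, and it is dense in $U$ by the definition of $\sigma$. The projections $\bar x\mapsto x_j$ are continuous and open, and they map $O$ into $U$. So each of the sets $\{\bar x\in O:x_j\in G_i\}$ is open and dense in $O$, and some $\bar x\in O$ belongs to all of them. Join $\bar q$ to $\bar x$ by an $\eta$-chain in $O$, and let $g_tq_j$ be the $j$-th entry of its $t$-th term.
\end{proof}

\begin{proposition}\label{pr:key}
If $k=\dim_\epsilon U$ is finite, then
\[ \sup_U\sigma\leq(2k+3)\epsilon\qquad\text{and}\qquad\inf_U\sigma\leq3\epsilon. \]
\end{proposition}

\begin{proof}
Otherwise, we can fix $a\in U$ so that one of the following holds:
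\[ \text{(A)}\quad\sigma(a)>(2k+3)\epsilon,\qquad\qquad\text{(B)}\quad\inf_U\sigma>3\epsilon. \]
Let $\delta$ and $\nu$ witness that $\dim_\epsilon U=k$. Put $K=(k+1)\nu$, and fix $\eta>0$ with $2K\eta\leq\delta$ and $7K\eta<\epsilon$. We use the maximum norm on $\RR^K$.

\emph{Step 1: a discrete cube in $U$.} Put $Q_0=\{a\}$. For $i=1,\dots,K$, let $g^i_0,\dots,g^i_{l_i}$ be given by Lemma \ref{le:motion} for $Q_{i-1}$ and $\eta$, and put
\[ Q_i=\bigcup_{t\leq l_i}g^i_t(Q_{i-1}),\qquad E_i=g^i_{l_i}(Q_{i-1}). \]
For $t$ in the grid $\Gamma=\prod_{i=1}^K\{0,\dots,l_i\}$, define $x_0(t)=a$, $x_i(t)=g^i_{t_i}x_{i-1}(t)$, and $x(t)=x_K(t)$. Also, put $s_0(t)=\sigma(a)$,
\[ s_i(t)=\min\{\sigma(x_i(t)),\,\partial(x_i(t),E_i)\}+i\eta\qquad(1\leq i\leq K), \]
and $s(t)=(s_1(t),\dots,s_K(t))$. By (a), (b) and induction on $i$,
\begin{equation}\label{eq:step}
d(x(t),x(t'))\leq2K\eta\quad\text{if }\|t-t'\|\leq1.
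\end{equation}
For arbitrary $t,t'\in\Gamma$, condition (c) gives
\[ |s_i(t)-s_i(t')|\leq\partial(x_i(t),x_i(t'))\leq\partial(x(t),x(t'))+K\eta, \]
and hence
\begin{equation}\label{eq:Lip}
\|s(t)-s(t')\|\leq d(x(t),x(t'))+K\eta.
\end{equation}
If $t_i=l_i$, then $x_i(t)\in E_i$, so $s_i(t)=i\eta$. If $t_i=0$, then $x_i(t)=x_{i-1}(t)\in Q_{i-1}$, so (d) gives $s_i(t)\geq\sigma(x_{i-1}(t))+(i-1)\eta$. Therefore
\begin{equation}\label{eq:faces}
\begin{aligned}
s_i(t)&<\epsilon &&\text{if } t_i=l_i,\\
s_i(t)&\geq\max\{s_{i-1}(t),\textstyle\inf_U\sigma\} &&\text{if } t_i=0.
\end{aligned}
\end{equation}

\emph{Step 2: a cover of the solid cube.} For $u\in\Pi=\prod_{i=1}^K[0,l_i]$ and $t\in\Gamma$, put $w_t(u)=\prod_i\max\{0,1-|u_i-t_i|\}$. These functions form a partition of unity on $\Pi$. Extend each $s_i$ to $\Pi$ by $s_i(u)=\sum_tw_t(u)s_i(t)$. If $u_i$ is an integer and $w_t(u)>0$, then $t_i=u_i$, so \eqref{eq:faces} holds on all of $\Pi$.

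Let $p(u)$ be the push-forward of the probability vector $(w_t(u))_t$ under $t\mapsto x(t)$. If $w_t(u)$ and $w_{t'}(u)$ are positive, then $\|t-t'\|\leq1$. So, by \eqref{eq:step} and \eqref{eq:Lip}, $p$ maps $\Pi$ continuously to $P_\delta(Q_K)$, and
\[ w_t(u)>0\quad\text{implies}\quad x(t)\in\supp p(u)\ \text{ and }\ \|s(u)-s(t)\|\leq3K\eta. \]
Let $f\colon P_\delta(Q_K)\to Y$ be as in the definition of $\dim_\epsilon U$, and put $h=f\circ p$. By the last display and \eqref{eq:Lip}, the image under $s$ of any fiber of $h$ is covered by $\nu$ sets of diameter at most $\epsilon+7K\eta$. Hence it is covered by $\nu$ open sets of diameter less than $2\epsilon$. By compactness of $\Pi$, every point of $Y$ has a neighborhood $V$ such that $s(h^{-1}(V))$ is covered by such sets as well. Apply Ostrand's theorem to these neighborhoods, and take preimages under $h$. We get finite families $\cF_0,\dots,\cF_k$ of closed sets which together cover $\Pi$, such that the members of each $\cF_j$ are pairwise disjoint, and for each $F\in\cF_j$ the set $s(F)$ is covered by $\nu$ sets of diameter less than $2\epsilon$.

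\emph{Step 3: a map that avoids $s$.} Split the $K$ coordinates into consecutive blocks of length $\nu$, numbered $0,\dots,k$, and write $s=(s^0,\dots,s^k)$ accordingly. Put $c_j=(2(k-j)+1)\epsilon$ in case (A), and $c_j=\epsilon$ in case (B). Let $D_j$ be the compact convex set of non-increasing sequences in $[c_j,c_j+2\epsilon]^\nu$. It contains $\nu+1$ points pairwise $2\epsilon$ apart, namely the sequences with all terms in $\{c_j,c_j+2\epsilon\}$. So for each $F\in\cF_j$ we can choose $v_F\in D_j\setminus s^j(F)$. By Tietze's theorem, followed by a retraction of $\RR^\nu$ onto $D_j$, there is a continuous $y^j\colon\Pi\to D_j$ equal to $v_F$ on each $F\in\cF_j$. The map $y=(y^0,\dots,y^k)\colon\Pi\to\RR^K$ satisfies
\[ y(u)\neq s(u)\quad\text{for all } u\in\Pi. \]
Its coordinates satisfy $\sigma(a)>y_1\geq\dots\geq y_K\geq\epsilon$ in case (A), and $\epsilon\leq y_i\leq3\epsilon$ in case (B).

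\emph{Step 4: a contradiction.} Let $\pi\colon\RR^K\to\Pi$ be the retraction that truncates the $i$-th coordinate to $[0,l_i]$. By Brouwer's theorem, there is $u\in\Pi$ such that
\[ u=\pi(u+s(u)-y(u)). \]
If $s_i(u)>y_i(u)$, then $u_i=l_i$, so $s_i(u)<\epsilon\leq y_i(u)$ by \eqref{eq:faces}, which is absurd. Thus, for the least $i$ with $s_i(u)\neq y_i(u)$, we have $s_i(u)<y_i(u)$, and so $u_i=0$. We apply \eqref{eq:faces} again. In case (B), $s_i(u)>3\epsilon\geq y_i(u)$. In case (A), $s_i(u)\geq s_{i-1}(u)\geq y_i(u)$, because $s_{i-1}(u)$ equals $\sigma(a)$ if $i=1$, and $y_{i-1}(u)$ if $i>1$. Both are contradictions.
\end{proof}

\begin{theorem}\label{th:main}
For almost thin $M,N\in\Mod(L)$,
\[ M\cong N\iff C_{\cU_0}(M)\cong C_{\cU_0}(N). \]
In particular, if all models of a theory $T$ are almost thin, then $\cong_T$ is classifiable by countable structures.
\end{theorem}

\begin{proof}
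By Proposition \ref{pr:baf}(1), it suffices to show that $\cU_0$ resolves itself in every almost thin $M$. Let $\bar a\in M^n$ and $U_\epsilon$ be as in Lemma \ref{le:nbhd}, and put $r_\epsilon=(2\dim_\epsilon U_\epsilon+4)\epsilon$. By Lemma \ref{le:lsc}, Proposition \ref{pr:key} applies to $\cU_0^M$, $U_\epsilon$ and $\partial_{\cU_0}$. It gives an $n$-cell $O_\epsilon$ of $\cU_0$ such that $\partial_{\cU_0}(\bar a,\bar b)\leq r_\epsilon$ for all $\bar b\in O_\epsilon$. The $\partial_{\cU_0}$-diameter of $O_\epsilon$ is at most $2r_\epsilon$, and $d(\bar a,O_\epsilon)\leq r_\epsilon$ by \eqref{eq:pull}. Since $r_\epsilon\to0$, and such tuples $\bar a$ are dense, we are done.
\end{proof}

\begin{theorem}\label{th:isometry}
Isometry of almost thin Polish metric spaces is Borel bireducible with graph isomorphism. In particular, isometry of Polish metric spaces of finite Nagata dimension, and of finite-dimensional Polish CAT(0) spaces, is Borel reducible to graph isomorphism.
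\end{theorem}

\begin{proof}
Polish metric spaces are coded as closed subsets of the Urysohn space. Select a tail-dense sequence in each of them in a Borel way, and replace $d$ with $d/(1+d)$. This reduces isometry to isomorphism in the signature $\{d\}$. The scale $\epsilon$ becomes $\epsilon/(1+\epsilon)$, so almost thinness is not affected. By Remark \ref{re:Borel}, almost thin spaces form a Borel set, and Theorem \ref{th:main} gives the reduction on it. Conversely, a graph on $\NN$ is coded by the discrete metric in which distinct vertices are at distance $1$ if they are adjacent, and $2$ otherwise. The last statement follows from Lemma \ref{le:dim}(3) and (5).
\end{proof}

\paragraph{\textbf{Borel isomorphism relations}}
The second inequality in Proposition \ref{pr:key} does not involve $k$. So, without any growth condition, it still provides some small cells, although not necessarily a metrically dense set of them. We obtain such a set by removing small cells and repeating the argument. Transfinite refinement is used in a similar spirit in Hjorth's work on dichotomies for turbulence \cite{Hj,Hj2}. Let $\cX\subseteq\Mod(L)$ be the Borel class of structures that are almost of finite width.

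\begin{lemma}\label{le:resolve}
For every closed Borel system $\cU\supseteq\cU_0$, there is a closed Borel system $\cV\supseteq\cU$ that resolves $\cU$ in every $M\in\cX$.
\end{lemma}

\begin{proof}
Fix $n$ and $\epsilon\in\QQ^+$. For $M\in\Mod(L)$ and open $W\subseteq M^n$, let $\cS(W)$ be the system in $M$ generated by $\cU^M$ and $W$. Its members are the sets
\begin{equation}\label{eq:SW}
\{\bar x\in U^M:\bar x\circ j\in W\text{ for all } j\in J\},
\end{equation}
where $U\in\cU$ has some arity $m$, and $J$ is a set of maps $n\to m$. Let $G(W)$ be the union of the $n$-cells of $\cS(W)$ of $\partial_\cU$-diameter at most $\epsilon$. This open set has the following two properties.

(i) If $M\in\cX$ and $W\neq\emptyset$, then $W\cap G(W)\neq\emptyset$. Indeed, by Lemma \ref{le:nbhd}, some $U\in\cU_0^M$ with $\dim_{\epsilon/8}U<\infty$ meets $W$. The topology $\tau_{\cS(W)}$ refines $\tau_\cU$, so Proposition \ref{pr:key} applies to $\cS(W)$, $U\cap W$ and $\partial_\cU$. It gives $\inf\sigma<\epsilon/2$, and hence a cell contained in $U\cap W$ of $\partial_\cU$-diameter at most $\epsilon$.

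(ii) If $W$ is an increasing union of open sets $W_m$, and $\bar a\in G(W)$, then $\bar a\in G(W_m)$ for all large $m$. Indeed, $\bar a\in G(W)$ is witnessed by the $\delta$-component of some $(\bar a,\bar c)$ in a set \eqref{eq:SW}. For large $m$, this tuple belongs to the corresponding set for $W_m$, and its $\delta$-component there can only be smaller.

For $S\subseteq\NN^n$, let $W(S)$ be the interior of the closure of $S$ in $(M^n,d)$, and put
\[ \Delta_M(S)=(S\cap W(S))\setminus G(W(S)). \]
This is a Borel function of $(M,S)$, since interiors, components, $\partial_\cU$ and diameters can all be computed from tuples of natural numbers. Suppose that $M\in\cX$, and that nonempty sets $S_m$ satisfy $S_m\subseteq\Delta_M(S_{m+1})$. Then the sets $W(S_m)$ increase, and their union contains $S_0$. By (i) and (ii), the open set $W(S_m)\cap G(W(S_{m+1}))$ is nonempty for large $m$. It is contained in the closure of $S_m$, so it meets $S_m$. But $S_m$ is disjoint from $G(W(S_{m+1}))$, a contradiction. By Lemma \ref{le:bounded}, there is $\alpha<\omega_1$ such that $\Delta_M^\alpha(\NN^n)=\emptyset$ for all $M\in\cX$.

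Put $V^M_\xi=W(\Delta^\xi_M(\NN^n))$ for $\xi\leq\alpha$. We claim that
\begin{equation}\label{eq:V}
V_\xi^M=M^n\setminus\overline{\textstyle\bigcup_{\zeta<\xi}G(V^M_\zeta)}.
\end{equation}
The inclusion $\subseteq$ holds because $\Delta_M^\xi(\NN^n)$ is disjoint from the open set $\bigcup_{\zeta<\xi}G(V^M_\zeta)$. For the converse, let $V$ be the right side. If $V\cap\NN^n\subseteq\Delta^\zeta_M(\NN^n)$, then $V\subseteq V^M_\zeta$, and, when $\zeta<\xi$, also $V\cap\NN^n\subseteq\Delta^{\zeta+1}_M(\NN^n)$. So the inclusion $\supseteq$ follows by induction on $\zeta\leq\xi$.

By \eqref{eq:V} and induction on $\xi$, isomorphisms preserve the sets $V_\xi^M$. Thus each $V_\xi$ is an invariant open set. For $M\in\cX$, we have $V^M_\alpha=\emptyset$, i.e., $\bigcup_{\xi<\alpha}G(V^M_\xi)$ is dense in $M^n$. So we can take as $\cV$ any closed Borel system containing $\cU$ and the countably many sets $V_\xi$ obtained for all $n$ and $\epsilon$.
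\end{proof}

\begin{theorem}\label{th:Borel}
Let $T$ be a theory all of whose models are almost of finite width.
\begin{enumerate}
\item For every analytic set $R\subseteq\Mod(T)^2$ disjoint from $\cong_T$, there is a Borel system $\cW$ such that $C_\cW(M)\not\cong C_\cW(N)$ for all $(M,N)\in R$.
\item If $\cong_T$ is Borel, then it is classifiable by countable structures.
\item If $Z$ is a turbulent Polish $G$-space, and a Borel map $f\colon Z\to\Mod(T)$ sends each orbit into one isomorphism class, then $f$ sends a comeager set into one isomorphism class.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The trees $\cT(M,N)$, $(M,N)\in R$, form an analytic set of well-founded trees. Fix $\alpha<\omega_1$ greater than all their ranks. Starting with $\cU_0$, define closed Borel systems $\cU_\beta$, $\beta\leq\alpha$, by applying Lemma \ref{le:resolve} at successor stages, and taking unions at limit stages. For $\gamma<\beta$, the system $\cU_\beta$ contains $\cU_{\gamma+1}$, so it resolves $\cU_\gamma$ in all models of $T$. By Proposition \ref{pr:baf}(2), $\cW=\cU_\alpha$ is as required.

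(2) Apply (1) to the complement of $\cong_T$.

(3) The set $P=\{(z,z'):f(z)\not\cong f(z')\}$ is coanalytic, so it has a Borel subset $P_0$ such that $P\setminus P_0$ is meager. Let $\cW$ be given by (1) for $R=(f\times f)(P_0)$. By Hjorth's theorem, the isomorphism type of $C_\cW(f(z))$ is constant on a comeager set. Hence $P_0$ is meager, and so is $P$. Now apply the Kuratowski--Ulam theorem.
\end{proof}

\section{Group actions and homeomorphisms of the interval}

\paragraph{\textbf{Group actions}}
We say that a Polish group is \emph{thin}, or has \emph{finite width}, if this is true of some compatible left-invariant metric on it. As before, the metric can be taken to be bounded. For a standard Borel $G$-space $Y$, we denote the orbit equivalence relation by $E_Y$. The coding of actions by structures in the next proof is well known (compare \cite{HaMaTs}).

\begin{theorem}\label{th:groups}
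Let $G$ be a Polish group.
\begin{enumerate}
\item If $G$ is thin, then $E_Y$ is classifiable by countable structures for every standard Borel $G$-space $Y$.
\item If $G$ has finite width, then it has no turbulent actions, and $E_Y$ is classifiable by countable structures whenever it is Borel.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d$ be a bounded metric witnessing the hypothesis. By Lemma \ref{le:dim}(2), the completion $\widehat G$ of $(G,d)$ is thin, or has finite width, respectively. By \cite[Theorem 2.6.6]{BeKe}, every standard Borel $G$-space $Y$ is isomorphic to an invariant Borel subset of a compact Polish $G$-space $Y'$. Fix a countable dense subgroup $\Lambda\leq G$, and continuous functions $f_i\colon Y'\to[0,1]$, $i\in\NN$, that separate points. For $y\in Y'$, let $M_y$ be the structure on $\widehat G$ whose predicates extend the functions
\[ R_\lambda(g,g')=d(g\lambda,g')\quad(\lambda\in\Lambda),\qquad P_i(g)=f_i(g^{-1}y)\quad(i\in\NN), \]
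where $g,g'\in G$. These functions are uniformly continuous, with moduli that do not depend on $y$, because $Y'$ is compact. Listing each element of $\Lambda$ infinitely often, we get a continuous map $y\mapsto M_y$ into a space $\Mod(L)$.

Left translation by $h\in G$ is an isomorphism $M_y\to M_{y'}$ iff $hy=y'$. Conversely, let $\phi\colon M_y\to M_{y'}$ be any isomorphism. Since $G$ is a dense $G_\delta$ subset of $\widehat G$, there is $g\in G$ with $\phi(g)\in G$. The predicates $R_\lambda$ force $\phi(g\lambda)=\phi(g)\lambda$ for $\lambda\in\Lambda$, so $\phi$ is the left translation by $\phi(g)g^{-1}$. Thus $y\mapsto M_y$ is a Borel reduction of $E_Y$ to isomorphism.

Now (1) follows from Theorem \ref{th:main}. In case (2), all $M_y$ belong to the Borel class $\cX$. Orbits of a turbulent action are meager, so Theorem \ref{th:Borel}(3) shows that there is no such action. If $E_Y$ is Borel, apply Theorem \ref{th:Borel}(1) to $R=\{(M_y,M_{y'}):(y,y')\in Y^2\setminus E_Y\}$.
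\end{proof}

\begin{corollary}
Let $X$ be an almost thin Polish metric space, and let $G$ be a closed subgroup of its isometry group $\Iso(X)$. All orbit equivalence relations induced by Borel actions of $G$ are classifiable by countable structures.
\end{corollary}

\begin{proof}
We can assume that $X$ has diameter at most $1$. Choose a dense sequence of points $x_i$, each of which belongs to $\nlc(X)$ or has a compact neighborhood. In the first case, the orbit $Gx_i$ is contained in $\nlc(X)$. In the second, it satisfies the hypothesis of Lemma \ref{le:dim}(4), with $r$ and $m$ independent of $\epsilon$. So all these orbits are thin. By Lemma \ref{le:dim}(6), there are positive $w_i\to0$ such that $G$ is thin in the compatible left-invariant metric $\sup_iw_id(gx_i,hx_i)$.
\end{proof}

\paragraph{\textbf{Homeomorphisms of the interval}}
Finally, we apply Theorem \ref{th:groups}(2) to the group appearing in Hjorth's conjecture.

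\begin{theorem}\label{th:Homeo}
The group $\Homeo([0,1])$ and its closed subgroups have no turbulent actions. Every Borel orbit equivalence relation induced by a Borel action of such a group is classifiable by countable structures.
\end{theorem}

\begin{proof}
Inversion is an isometry between the compatible left-invariant metric $\|g^{-1}-h^{-1}\|_\infty$ and the uniform metric. So it suffices to show that $H=\Homeo([0,1])$ has finite width in the uniform metric. Given $0<\epsilon<1$, put $m=\lfloor1/\epsilon\rfloor+1$, and choose $\delta>0$ with $1/m+2\delta\leq\epsilon$. Let $A\subseteq H$ be finite, and let $p\in P_\delta(A)$. As $\delta<1$, the elements of $\supp p$ are all increasing or all decreasing. Hence $u_p=\sum_gp(g)g$ belongs to $H$, and it is within $\delta$ of each element of $\supp p$. The map
\[ p\mapsto\big(u_p(0),\,u_p^{-1}(1/m),\dots,u_p^{-1}((m-1)/m)\big)\in\{0,1\}\times[0,1]^{m-1} \]
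is continuous. If it takes the same value at $p$ and $p'$, then $\|u_p-u_{p'}\|_\infty\leq1/m$ by monotonicity. So the supports of its fibers have diameter at most $\epsilon$, and $\dim_\epsilon H\leq m-1\leq1/\epsilon$.
\end{proof}

The bound $1/\epsilon$ just misses the hypothesis of Theorem \ref{th:main}. It remains open whether $\cong_T$ is classifiable by countable structures whenever all models of $T$ are almost of finite width. By Theorem \ref{th:Borel}, a counterexample would have to be non-Borel, and no turbulent action could be reduced to it.

\end{document}
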